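\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}

\begin{document}
\title{Existence and nonlinear stability of breathers in asymmetric vibro-impact chains at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete breathers in a conservative chain of linearly coupled oscillators, each confined between two asymmetrically placed rigid barriers. Exact expressions for these breathers are known, but their consistency with the barriers and their stability have been examined numerically. We treat both questions analytically, without assuming weak coupling. For every chain length and every frequency above the phonon band, apart from an explicit grazing curve, there is exactly one single-sided or double-sided breather. It is spectrally stable whenever half its frequency lies above the band. When half its frequency lies below the band, it is spectrally stable if and only if the derivative of its energy with respect to frequency is nonnegative. For single-sided breathers of the infinite chain we obtain a necessary and sufficient criterion at all these frequencies. The main result is nonlinear. Under explicit conditions, a breather of the infinite chain survives every sufficiently small finite-energy perturbation for all time, and the motion splits into a nearby breather and outgoing radiation. In particular, this holds for every coupling and every asymmetry once the frequency exceeds twice the top of the band.
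\begin{description}\item[PACS numbers] 05.45.Yv, 63.20.Pw, 63.20.Ry\end{description}
\end{abstract}
\maketitle

\section*{Introduction}

Discrete breathers (DBs) are time-periodic, spatially localized motions of nonlinear lattices \cite{FG}. Their rigorous theory is largely perturbative. Existence \cite{MA} and linear stability \cite{MS} are known for weak coupling. Bambusi \cite{Bam} proved asymptotic stability in the energy space for weakly coupled chains whose anharmonic potential vanishes to eighth order. At finite coupling, a sign change of the slope $dE/d\omega$ of energy against frequency signals a bifurcation of real Floquet multipliers \cite{KCP}, but this criterion does not exclude other instabilities. Moreover, a linearly stable DB can be nonlinearly unstable \cite{CKP}.

Vibro-impact chains admit exact DB solutions at finite coupling, in conservative \cite{GM,GG16} and forced-damped \cite{G13,PG} settings. Grinberg and Gendelman \cite{GG17} extended these solutions to asymmetric barriers. They found double-sided and single-sided DBs, separated by a grazing bifurcation. Whether the solutions respect all the barriers, and whether they are linearly stable, was decided numerically, point by point. The resulting maps contain stripes of instability that depend on the chain length. For systems with finitely many degrees of freedom, related periodic orbits are constructed in Ref.~\cite{TDL}, and an exact characteristic equation for forced impacting orbits appears in Ref.~\cite{QT}.

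Here we take the conservative model of Ref.~\cite{GG17} and prove three results. Theorem~\ref{t1} determines the domain of existence of both types of DB above the band. Theorem~\ref{t2} gives necessary and sufficient conditions for spectral stability. Theorem~\ref{t3} establishes orbital and asymptotic stability in the infinite chain. It requires neither damping nor, in contrast to Ref.~\cite{Bam}, a small parameter. Its proof follows the modulation strategy developed for phase-invariant fields coupled to one nonlinear oscillator \cite{BKKS,Kop}. The chain has no phase symmetry, so we apply this strategy to the map between impacts. As in Ref.~\cite{Bam}, the radiation is compared with that of a chain clamped at the central site.

Section~\ref{s1} describes the model, and Sec.~\ref{s2} treats existence. Linear and nonlinear stability are studied in Secs.~\ref{s3} and \ref{s4}. Section~\ref{s5} contains concluding remarks. The longer derivations are in the appendices.

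\section{Description of the Model}\label{s1}

Consider a ring of $N+1\ge3$ unit masses, or the infinite chain, denoted by $N=\infty$. Between impacts,
\begin{equation}
\ddot u+Ku=0,\qquad (Ku)_n=\gamma_1u_n+\gamma_2(2u_n-u_{n+1}-u_{n-1}),\qquad -1+a\le u_n\le1+a .
\end{equation}
A particle that reaches a barrier reverses its velocity. We take $\gamma_1,\gamma_2>0$ and $0\le a<1$, so that the rest position lies between the barriers. The states $\bu=(u,\dot u)$ form the Hilbert space $\HH$ with norm $\|\bu\|^2=u\cdot Ku+\dot u\cdot\dot u$ and inner product $(\cdot,\cdot)$. The energy $\frac12\|\bu\|^2$ is conserved. Free flight is the unitary group $U(t)=e^{t\mathsf A}$, where $\mathsf A(u,\dot u)=(\dot u,-Ku)$.

The phonon frequencies $\nu(k)=[\gamma_1+4\gamma_2\sin^2(k/2)]^{1/2}$ lie between
\[
\nu_-=\sqrt{\gamma_1}\qquad\text{and}\qquad\nu_+=\sqrt{\gamma_1+4\gamma_2}.
\]
Angular brackets denote the average over the allowed wave numbers $k$. Thus $\av{f(\nu)}=e_0\cdot f(\Omega)e_0$, where $\Omega=K^{1/2}$ and $e_n$ is the unit vector at site $n$. Throughout, the DB frequency satisfies $\omega>\nu_+$. We put $T=2\tau=2\pi/\omega$, so that $0<\nu\tau<\pi$.

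We shall often use the even function
\begin{equation}
G(x)=\av{(\nu^2-x^2)^{-1}}.
\end{equation}
It increases on $[0,\nu_-)$. On $(\nu_+,\infty)$ it is negative, increasing and concave, and $x^2G(x)$ increases to $-1$. For $N=\infty$ one has $G(x)^{-2}=(x^2-\nu_-^2)(x^2-\nu_+^2)$, and inside the band
\begin{equation}\label{rho}
G(x\pm i0)=\pm i\rho(x),\qquad \rho(x)=[(x^2-\nu_-^2)(\nu_+^2-x^2)]^{-1/2},\qquad
\av f=\frac2\pi\int_{\nu_-}^{\nu_+}f(\nu)\,\nu\rho(\nu)\,d\nu .
\end{equation}

\section{Exact Solution and Its Domain of Existence}\label{s2}

By a DB we mean a nonzero $T$-periodic motion of finite energy in which only particle $0$ impacts, at most once per period at each barrier. Since no multiple of $\omega$ lies in the band, the periodic response to unit impulses at site $0$ and times $jT$ is unique:
\[
\Gamma(t)=\frac{\cos\Omega(\tau-t)}{2\Omega\sin\Omega\tau}\,e_0,\qquad 0\le t\le T .
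\]
Up to a time shift, a DB is therefore $u=2p_1\Gamma(t)-2p_2\Gamma(t-\phi)$ with $p_{1,2}\ge0$. If both impacts occur, the elastic law at $t=0$ requires $\dot\Gamma_0(T-\phi)=0$. But $\dot\Gamma_0(t)=\frac12\av{\sin\nu(\tau-t)/\sin\nu\tau}$ has the sign of $\tau-t$. Hence $\phi=\tau$, and $u$ is the even periodic extension of
\begin{equation}\label{sol}
u(t)=\frac{p_1\cos\Omega(\tau-t)-p_2\cos\Omega t}{\Omega\sin\Omega\tau}\,e_0,\qquad 0\le t\le\tau .
\end{equation}
This is the summed form of the Fourier solution of Ref.~\cite{GG17}. Define
\begin{equation}
\chi_t=\av{\frac{\tan(\nu\tau/2)}{\nu}},\qquad
\chi_c=\av{\frac{\cot(\nu\tau/2)}{\nu}},\qquad
a_g(\omega)=\frac{\chi_c}{\chi_t},\qquad r=\frac a{a_g}.
\end{equation}
The function $a_g$ increases strictly with $\omega$. Equation (\ref{sol}) gives
\[
u_0(\tau)-u_0(0)=(p_1+p_2)\chi_t,\qquad u_0(\tau)+u_0(0)=(p_1-p_2)\chi_c .
\]
The case $p_1=0$ is impossible, since $u_0(\tau)=1+a$ would then imply $u_0(0)<-1-a$. Two cases remain. With the energy $E$ evaluated at $t=0+$, they are
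\begin{align}
\text{double-sided:}\quad&p_{1,2}=\frac{1\pm r}{\chi_t},&
E&=\partial_\tau\Big(\frac{a^2}{\chi_c}-\frac1{\chi_t}\Big),\label{ds}\\
\text{single-sided:}\quad&p_1=\frac{2(1-a)}{\chi_t-\chi_c},\quad p_2=0,&
E&=-\partial_\tau\frac{(1-a)^2}{\chi_t-\chi_c}.\label{ss}
\end{align}
The first requires $a<a_g$. The second requires $a_g<1$ and $u_0(\tau)=(1-a)(1+a_g)/(1-a_g)\le1+a$, that is, $a\ge a_g$.

By (\ref{sol}), $\dot u_0>0$ on $(0,\tau)$, so particle $0$ respects the barriers. Appendix~\ref{A} shows that
\begin{equation}\label{adm}
u_0(0)<u_n(t)<u_0(\tau)\qquad\text{for all }n\ne0\text{ and all }t .
\end{equation}
For $N=\infty$, also $u_n\to0$ uniformly in $t$ as $|n|\to\infty$. This proves the following result.

\begin{theorem}\label{t1}
Let $2\le N\le\infty$, $\omega>\nu_+$ and $a\ne a_g(\omega)$. Up to time shifts there is exactly one DB. It is double-sided if $a<a_g$ and single-sided if $a>a_g$. All particles with $n\neq0$ stay a uniformly positive distance from the barriers.
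\end{theorem}

The grazing curve $a=a_g(\omega)$ is excluded from now on.

\section{Linear Stability}\label{s3}

\subsection{The Characteristic Function}

The monodromy operator is $M=S_1U(T)$ for a single-sided DB and $M=S_1U(\tau)S_2U(\tau)$ for a double-sided one. The saltation matrix $S_i$ \cite{GG17} differs from the identity only on $(u_0,\dot u_0)$, where
\[
S_i=-1+2\kappa_i\mathsf E,\qquad \mathsf E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\kappa_i=\frac{\ddot u_0}{\dot u_0}\ \text{ just before the impact}.
\]
We call the DB spectrally stable if $M$ has no spectrum in $|\lambda|>1$. Since $M-U(T)$ has finite rank, we can define
\begin{equation}
\Delta(\lambda)=\det\big[(\lambda-M)(\lambda-U(T))^{-1}\big].
\end{equation}
Outside the spectrum of $U(T)$, the spectrum of $M$ consists of the zeros of $\Delta$, and their orders are the algebraic multiplicities (the Weinstein--Aronszajn formula \cite{Kato}).

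Let $d$ be the time between impacts, equal to $T$ or $\tau$. Write $\lambda=e^{-i\theta T}$, $\Lambda=e^{-i\theta d}$, and
\[
z=\cos\theta d,\quad c=\cos\nu d,\quad s=\sin\nu d,\qquad
I_0=\av{\frac{s/\nu}{z-c}},\quad I_1=\av{\frac1{z-c}},\quad I_2=\av{\frac{\nu s}{z-c}} .
\]
With $U=U(d)$, a mode-by-mode calculation shows that the site-$0$ block of $(\Lambda+U)(\Lambda-U)^{-1}$ is
\[
\mathsf C(\Lambda)=\begin{pmatrix}-iI_1\sin\theta d&I_0\\-I_2&-iI_1\sin\theta d\end{pmatrix}.
\]
Now use the identity
\begin{equation}\label{cay}
(\Lambda-SU)(\Lambda-U)^{-1}=\tfrac12(1+S)+\tfrac12(1-S)(\Lambda+U)(\Lambda-U)^{-1}.
\end{equation}
The site-$0$ block of the right side is $(1-\kappa\mathsf E)(\mathsf C+\kappa\mathsf E)$, and the other rows are those of the identity. Its determinant is therefore
\begin{equation}\label{D}
D_\kappa(z)=I_0(I_2-\kappa)-(1-z^2)I_1^2 .
\end{equation}

We also need a series form. Put $\eta_j=2\pi j/d$, $x_j=\theta+\eta_j$ and $G_j=G(x_j)$. Sums over all integers $j$ are taken symmetrically. The partial fractions of the cotangent give
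\begin{equation}\label{pf}
\sum G_j=\frac d2I_0,\qquad \sum x_jG_j=\frac d2I_1\sin\theta d,\qquad \sum(x_j^2G_j+1)=\frac d2I_2 .
\end{equation}
Substitute these into (\ref{D}). The result is unchanged when the factors $x_j$ are replaced by $x_j-\theta$, so
\begin{equation}\label{ser}
\frac{d^2}4D_\kappa=\Big(\sum G_j\Big)\Big[\sum(\eta_j^2G_j+1)-\frac d2\kappa\Big]-\Big(\sum\eta_jG_j\Big)^2 .
\end{equation}

\subsection{Double-Sided Discrete Breathers}

Here $d=\tau$. Put $h=\nu/s>0$, $\bar h=\av h$, $c_\pm=\cos\nu_\pm\tau$ and $q=(1+r^2)/(1-r^2)$. Equation (\ref{sol}) gives $\kappa_1=\av{hc}-\bar hp_2/p_1$ and $\kappa_2=\av{hc}-\bar hp_1/p_2$. Their half-sum $\alpha$ and half-difference $\beta$ satisfy
\[
\alpha=\av{hc}-q\bar h,\qquad \beta^2=(q^2-1)\bar h^2 .
\]
Apply (\ref{cay}) on $\HH\oplus\HH$, with $\mathrm{diag}(S_1,S_2)$ and $\left(\begin{smallmatrix}0&U\\U&0\end{smallmatrix}\right)$ in place of $S$ and $U$. By the block determinant formula, the left side has determinant $\Delta(\Lambda^2)$. Passing to sums and differences of the two components, we find
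\[
\Delta=\det\begin{pmatrix}\mathsf C(\Lambda)+\alpha\mathsf E&\beta\mathsf E\\ \beta\mathsf E&\mathsf C(-\Lambda)+\alpha\mathsf E\end{pmatrix}
=D_\alpha(z)D_\alpha(-z)-\beta^2I_0(z)I_0(-z).
\]
Since $s>0$, the function $I_0$ has no zeros outside $[c_+,c_-]$. Define $m(z)$ by
\begin{equation}\label{m}
\bar h\,m(z)=\av{\frac h{z-c}}-\frac{I_1^2}{I_0}=\av{\frac{|h-I_1/I_0|^2}{h\,(z-c)}} .
\end{equation}
The last form shows that $\mathrm{Im}\,m<0$ when $\mathrm{Im}\,z>0$. Hence $m(z)=\int d\sigma(y)/(z-y)$ for a nonzero positive measure $\sigma$ on $[c_+,c_-]$. Using $I_2=(1-z^2)\av{h/(z-c)}+\bar hz+\av{hc}$, we obtain
\begin{equation}\label{X}
X(z):=\frac{D_\alpha}{\bar hI_0}=q+z+(1-z^2)m(z),\qquad
\Delta=\bar h^2(1-z^2)I_0(z)I_0(-z)\Psi(z),
\end{equation}
where
\begin{equation}\label{Psi}
\Psi=\frac{X(z)X(-z)-(q^2-1)}{1-z^2}
=[1+(1-z)m(z)][1+(1+z)m(-z)]+(q-1)[m(z)+m(-z)].
\end{equation}
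The function $\Psi$ depends only on $z^2$, and $\Psi(\infty)=(\bar h\av{1/h})^{-2}>0$. Since $\lambda+\lambda^{-1}=4z^2-2$, unstable multipliers correspond to zeros of $\Psi$ with $z^2\notin[0,1]$.

The value $\Psi(1)$ is related to the energy. From $\partial_\tau\chi_t=\av{1/(1+c)}$ and $\partial_\tau\chi_c=-\av{1/(1-c)}$ one finds
\[
\bar h[1+2m(-1)]=\chi_t^2\,\partial_\tau^2\chi_t^{-1},\qquad
\bar h[1-2m(1)]=\chi_c^2\,\partial_\tau^2\chi_c^{-1}.
\]
Together with (\ref{ds}), this gives $\bar h(1-r^2)\Psi(1)=-\chi_t^2\partial_\tau E$. Thus $\Psi(1)$ has the sign of $E'=dE/d\omega$.

Suppose now that $\omega/2\notin[\nu_-,\nu_+]$, so that $[c_+,c_-]$ is disjoint from its mirror image. Then
\begin{equation}\label{rep}
\Psi(z)=\Psi(\infty)+\int\frac{2y\,k(y)}{z^2-y^2}\,d\sigma(y),\qquad
k(y)=q-1+(1-y)[1+(1+y)m(-y)].
\end{equation}
Indeed, $k(z)$ is the coefficient of $m(z)$ in (\ref{Psi}), so the difference of the two sides is entire and vanishes at infinity.

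\paragraph{The case $\omega<2\nu_-$.}
On the support of $\sigma$ we have $y<0$ and $m(-y)>0$, hence $k>0$. As a function of $z^2$, $\Psi$ is then non-real off the real axis, positive to the left of its cut, and increasing to the right of it. So there is a zero with $z^2\notin[0,1]$ exactly when $\Psi(1)<0$. It is unique and simple, and has $z^2>1$.

\paragraph{The case $\omega>2\nu_+$.}
Now $0<c<1$ and $a_g>1$, so the DB is always double-sided. Put $\bar c=\av c$. We have $\tau h=H(c)$, where
\[
H(c)=\frac{\arccos c}{\sqrt{1-c^2}}=\int_0^\infty\frac{dt}{1+2ct+t^2}.
\]
The integral shows that $H\ge1$ and $|H'|\le1$ on $[0,1]$. For $0\le z<c_+$ the value $m(z)$ is negative, and choosing $t=H(z)/\tau$ gives
\[
|m(z)|=\frac1{\bar h}\min_{t\in\mathbb R}\av{\frac{(h-t)^2}{h\,(c-z)}}\le\av{c-z}\le\bar c .
\]
For $y\ge0$, also
\[
(1+y)|m(-y)|=\int\frac{1+y}{y+y'}\,d\sigma(y')\le|m(0)|\le\bar c<1 .
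\]
Hence $k>0$ again. Both $c$ and $1/(\nu s)$ decrease with $\nu$, so Chebyshev's inequality yields
\[
a_g=\frac{\av{(1+c)/(\nu s)}}{\av{(1-c)/(\nu s)}}\ge\frac{1+\bar c}{1-\bar c}.
\]
Since $a<1$, it follows that $q-1<(1-\bar c)^2/(2\bar c)$. By (\ref{Psi}),
\begin{equation}\label{pos}
\Psi(z)\ge(1-\bar c)^2-2(q-1)\bar c>0\qquad(0\le z<c_+).
\end{equation}
By (\ref{rep}), $\Psi$ is non-real for non-real $z^2$, positive to the right of its cut, and decreasing to the left of it. In view of (\ref{pos}), it has no zeros off the cut.

\subsection{Single-Sided Discrete Breathers}

Here $d=T$ and $\kappa_1=\av{\nu\cot\nu\tau}=I_2(1)$. Thus $\Delta=D_{\kappa_1}=(z-1)\Phi(z)$, with
\begin{equation}\label{Phi}
\Phi(z)=(z+1)I_1^2-I_0\av{\frac{\nu\cot\nu\tau}{z-c}},\qquad \Phi\sim\frac1z\quad(z\to\infty).
\end{equation}
Unstable multipliers correspond to zeros with $z\notin[-1,1]$. With $\chi=(\chi_t-\chi_c)/2=-\av{\nu^{-1}\cot\nu\tau}>0$, we have
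\[
4\Phi(1)=2(\partial_\tau\chi)^2-\chi\,\partial_\tau^2\chi=\chi^3\partial_\tau^2\chi^{-1}.
\]
By (\ref{ss}), $\Phi(1)$ has the sign of $E'$. Equation (\ref{ser}) becomes
\begin{equation}\label{F}
F:=\frac{\tau^2}{\omega^2}\Delta=W(\theta)\sum G_j-\Big(\sum jG_j\Big)^2,\qquad
W(\theta)=\sum_{j\neq0}j^2\,[G(\theta+j\omega)-G(j\omega)].
\end{equation}
For $N=\infty$ and $2\nu_-<\omega<2\nu_+$, we further define
\begin{gather}
\Pi=\rho(\omega/2)^2+A_*C_*,\qquad A_*=2\sum_{j\ge1}G\big((j+\tfrac12)\omega\big),\label{Pi}\\
C_*=\omega^{-2}+2\sum_{j\ge1}\Big[(j+\tfrac12)^2G\big((j+\tfrac12)\omega\big)-j^2G(j\omega)\Big].\nonumber
\end{gather}
For $\omega\le2\nu_-$ we set $\Pi=+\infty$. Appendix~\ref{B} shows that, in the cases listed below, $\Phi$ is the Cauchy transform of a measure with at most two sign changes, and uses this to locate its zeros.

\subsection{Stability Patterns}

The preceding calculations and Appendix~\ref{B} give the following classification.

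\begin{theorem}\label{t2}
(a) For any $N\le\infty$ and $\omega>2\nu_+$, the DB is spectrally stable.

(b) For any $N\le\infty$ and $\omega<2\nu_-$, the DB, of either type, is spectrally stable if and only if $E'\ge0$. Otherwise it has exactly one unstable multiplier, which is real and greater than $1$.

(c) For $N=\infty$, a single-sided DB is spectrally stable if and only if $E'\ge0$ and $\Pi\ge0$. It has one multiplier $\lambda>1$ if $E'<0$, one multiplier $\lambda<-1$ if $\Pi<0$, and no other unstable spectrum.
\end{theorem}

Neimark--Sacker instabilities, such as those reported for the conservative chain in Ref.~\cite{GG17}, can therefore occur only when $\omega/2$ lies in the band. For single-sided DBs they are a finite-size effect, of the kind described in Ref.~\cite{MarA}. Indeed, the ring averages are Riemann sums, so $\Delta$ converges as $N\to\infty$, uniformly on each set $|\lambda|\ge1+\eta$. By Hurwitz's theorem, only the real multipliers of part (c) remain away from the unit circle.

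Both real instabilities occur. For $\omega<2\nu_-$ we have $m(1)+m(-1)=\int2y(1-y^2)^{-1}d\sigma<0$, so $\Psi(1)\to-\infty$ as $a\uparrow a_g$. These double-sided DBs are always unstable near grazing. For $N=\infty$, $a>0$ and $\nu_+>2\nu_-$, the limit $\omega\downarrow\nu_+$ gives $a_g\to0$ and $C_*\to\infty$. The DB is then single-sided and unstable to period doubling.

\section{Nonlinear Stability}\label{s4}

Let $N=\infty$. Denote by $\bb_\omega$ the state of the DB at $t=0+$. Let $U_D(t)$ be the operator that sets $u_0=\dot u_0=0$ and evolves the two half-chains freely with particle $0$ clamped. For a double-sided DB, put
\begin{equation}\label{V}
V(\theta)=\frac1{\bar h}\Big\{\frac2\tau\Big(1+\sum_{j\ne0}\big[(2j\omega)^2G(\theta+2j\omega)+1\big]\Big)-\alpha\Big\}.
\end{equation}

\begin{theorem}\label{t3}
Let $N=\infty$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\omega>2\nu_+$.
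\item[(ii)] The DB is single-sided, $W(\nu_+)>0$ and $\Pi>0$. Both inequalities hold automatically if $\omega\ge\frac43\nu_+$.
\item[(iii)] The DB is double-sided, $\omega<\nu_-+\nu_+$ and $\Psi(c_+)>0$.
\item[(iv)] The DB is double-sided, $\nu_-+\nu_+\le\omega\le2\nu_+$, $V(\nu_+)>0$ and $V(\nu_+)V(\omega-\nu_+)>q^2-1$.
\end{enumerate}
Then there are $\varepsilon_0,C>0$ with the following property. A motion that starts within distance $\varepsilon\le\varepsilon_0$ of the DB orbit in $\HH$ exists for all $t\ge0$ and stays within $C\varepsilon$ of that orbit. Moreover, there are $\omega_\infty$ and $\xi_\infty\in\HH$, with $|\omega_\infty-\omega|+\|\xi_\infty\|\le C\varepsilon$, such that the times $t_k$ of the impacts at $u_0=-1+a$ satisfy
\begin{equation}\label{scat}
t_{k+1}-t_k\to\frac{2\pi}{\omega_\infty},\qquad
\big\|\bu(t_k+)-\bb_{\omega_\infty}-U_D(t_k)\xi_\infty\big\|\to0 .
\end{equation}
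At each site, $\bu(t_k+)$ converges to $\bb_{\omega_\infty}$.
\end{theorem}

The reference parameters of Ref.~\cite{GG17}, namely $\gamma_1=0.2$, $\gamma_2=0.1$, $\omega=1.5$ and $a=0.4$, satisfy (iv); see Appendix~\ref{C}. The rest of this section proves the theorem. The unperturbed frequency is now written $\omega_*$, and $T=2\pi/\omega_*$.

\subsection{Linear Estimates}

Let $\HH_\pm$ have the norms $\|\bu\|_\pm^2=\sum_n(1+|n|)^{\pm8}(|u_n|^2+|\dot u_n|^2)$. The generators of $U$ and $U_D$ are banded matrices, so both flows are smooth in $t$ in the operator norms of $\HH$ and $\HH_\pm$. Appendix~\ref{C} shows that each of the hypotheses (i)--(iv) implies $E'\ne0$ and, for every $\eta>0$,
\begin{equation}\label{S}
|\Delta(\lambda)|\ge c_\eta\prod_j\big(1+|G(\theta+j\omega_*)|\big)\qquad(|\lambda|>1,\ |\lambda-1|\ge\eta)
\end{equation}
with some $c_\eta>0$. Appendix~\ref{Dd} then establishes
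\begin{align}
\|U_D(t)\|_{\HH_+\to\HH_-}&\le C(1+|t|)^{-3/2},\label{D1}\\
\sum_k\|U_D(t_k)\xi\|_-^2&\le C\|\xi\|^2&&\text{if }t_{k+1}-t_k\ge T/2,\label{D2}\\
\|(\lambda-M)^{-1}\|_{\HH_+\to\HH_-}&\le C_\eta&&\text{if }|\lambda|>1,\ |\lambda-1|\ge\eta .\label{R}
\end{align}

\subsection{The Return Map}

Let $\mathcal P$ be the return map of the section $u_0=-1+a$, taken just after the impact, and let $\mathcal T$ be the return time. The impacts are transversal. By Theorem~\ref{t1}, a state close to $\bb_{\omega_*}$ in $\HH$ undergoes no additional impacts during one return. If the other particles' barriers are ignored, the implicit function theorem extends $\mathcal P$ and the flight times smoothly to a neighborhood in $\HH_-$.

Particle $0$ acts on the half-chains only through the force $\gamma_2u_0(t)$ at sites $\pm1$. By Duhamel's formula, a flight of duration $t$ followed by a reversal of $\dot u_0$ differs from $U_D(t)$ by an operator $\HH_-\to\HH_+$ that is smooth in $t$. The same holds for two successive flights, with $t$ their total duration. Also, $\omega\mapsto\bb_\omega$ is smooth into $\HH_+$, because the spatial Fourier transform of (\ref{sol}) is smooth in $(k,\omega)$. Therefore, for $\xi$ tangent to the section,
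\begin{equation}\label{P}
\mathcal P(\bb_\omega+\xi)=\bb_\omega+U_D\big(\mathcal T(\bb_\omega+\xi)\big)\xi+\mathcal N(\omega,\xi),
\end{equation}
where $\mathcal N$ is smooth from a neighborhood of $(\omega_*,0)$ in $\mathbb R\times\HH_-$ into $\HH_+$, and $\mathcal N(\omega,0)=0$. Conservation of energy implies
\begin{equation}\label{left}
(\bb_\omega,D\mathcal P(\bb_\omega)\xi)=(\bb_\omega,\xi).
\end{equation}

At $\omega_*$ we have $D\mathcal P=JM$, where $J$ projects onto the section along the phase-space velocity $\mathsf A\bb_{\omega_*}$. This vector is fixed by $M$. Thus $JMJ=JM$, and $(\lambda-D\mathcal P)^{-1}=J(\lambda-M)^{-1}$ on the section.

The point $\lambda=1$ lies outside the spectrum of $U(T)$. Since $E'\ne0$, it is a zero of $\Delta$ of order exactly two. It is therefore a simple isolated eigenvalue of $D\mathcal P$. By (\ref{left}), its spectral projection is
\[
Q\xi=\frac{(\bb_{\omega_*},\xi)}{E'(\omega_*)}\,\partial_\omega\bb_{\omega_*}.
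\]
Write $\widetilde M=D\mathcal P-Q=U_D(T)+L$, where $L:\HH_-\to\HH_+$ is bounded. The resolvent of $\widetilde M$ is $(\lambda-D\mathcal P)^{-1}(1-Q)+\lambda^{-1}Q$, which is regular at $\lambda=1$. With (\ref{R}), this gives
\begin{equation}\label{R2}
\sup_{|\lambda|>1}\|(\lambda-\widetilde M)^{-1}\|_{\HH_+\to\HH_-}<\infty .
\end{equation}

\subsection{Modulation and Radiation}

For $\bu$ near $\bb_{\omega_*}$ in $\HH_-$, the equation $(\bb_\omega,\bu-\bb_\omega)=0$ defines a smooth function $\omega=\varpi(\bu)$, since $E'\ne0$. Its derivative at $\bb_\omega$ is $(\bb_\omega,\cdot)/E'(\omega)$. Write
\[
\bu(t_k+)=\bb_{\omega_k}+\xi_k,\qquad(\bb_{\omega_k},\xi_k)=0,\qquad T_k=t_{k+1}-t_k .
\]
Transversality gives $|\omega_0-\omega_*|+\|\xi_0\|\le C\varepsilon$.

Fix a small $\delta>0$, and suppose that $|\omega_k-\omega_*|+\|\xi_k\|\le\delta$ for all $k<k_*$. Then $|T_k-T|\le C\delta$. By (\ref{left}), the linear term in the expansion of $\varpi(\mathcal P(\bb_{\omega_k}+\xi_k))$ vanishes, so
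\begin{equation}\label{mod}
|\omega_{k+1}-\omega_k|\le C\|\xi_k\|_-^2 .
\end{equation}
Orthogonality also gives $\|Q\xi_k\|_+\le C\delta\|\xi_k\|_-$. Hence (\ref{P}) takes the form
\begin{equation}\label{rec}
\xi_{k+1}=U_D(T_k)\xi_k+L\xi_k+f_k,\qquad\|f_k\|_+\le C\delta\|\xi_k\|_- .
\end{equation}
Put $U_{k,l}=U_D(t_k-t_l)$ for $k>l$, $U_{k,k}=1$, and $(\mathcal Vg)_k=\sum_{l<k}U_{k,l+1}g_l$. Iterating (\ref{rec}), we obtain
\begin{equation}\label{vol}
\xi_k=U_{k,0}\xi_0+\big(\mathcal V(L\xi+f)\big)_k,\qquad0\le k\le k_* .
\end{equation}

The phase drift $t_k-kT$ need not be bounded. We handle it by comparing Duhamel operators in norm, an idea used by Beceanu \cite{Bec} for Schr\"odinger equations. Let $\mathcal V_0$ be the operator $\mathcal V$ with all $T_k=T$. By (\ref{D1}) and Young's inequality, both are bounded from $\ell^2(\HH_+)$ to $\ell^2(\HH_-)$. Since $U_D$ is Lipschitz in $t$,
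\[
\|\mathcal V-\mathcal V_0\|\le C\sum_{j\ge1}\min(j\delta,\,j^{-3/2}).
\]
This tends to zero with $\delta$, uniformly in $k_*$.

Under the transform $g\mapsto\sum_kg_k\lambda^{-k}$, the operator $1-\mathcal V_0L$ becomes multiplication by $1-(\lambda-U_D(T))^{-1}L$. The inverse of this symbol is $1+(\lambda-\widetilde M)^{-1}L$. By (\ref{R2}) it is analytic and uniformly bounded on $\HH_-$ for $|\lambda|>1$, including infinity. Parseval's identity shows that $1-\mathcal V_0L$ has a bounded causal inverse on $\ell^2(\HH_-)$. By causality, the same bound holds on $0\le k\le k_*$.

Apply this inverse to (\ref{vol}). For small $\delta$, the terms $(\mathcal V-\mathcal V_0)L\xi$ and $\mathcal Vf$ can be absorbed into the left side. With (\ref{D2}), we obtain
\begin{equation}\label{l2}
\sum_{k\le k_*}\|\xi_k\|_-^2\le C\|\xi_0\|^2,
\end{equation}
where $C$ is independent of $k_*$. Then (\ref{mod}) gives $|\omega_{k_*}-\omega_0|\le C\|\xi_0\|^2$. The conserved energy equals $E(\omega_k)+\frac12\|\xi_k\|^2$, so $\|\xi_{k_*}\|\le C\|\xi_0\|$ as well. For small $\varepsilon$, the inductive assumption thus extends to $k_*$, and hence to all $k$. Each return takes a bounded time and has transversal impacts, so the motion stays within $C\varepsilon$ of the orbit between returns too.

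By (\ref{mod}) and (\ref{l2}), $\omega_k$ converges to some $\omega_\infty$, and $\|\xi_k\|_-\to0$. This gives convergence at each site and $T_k\to2\pi/\omega_\infty$. Finally, $g_l=L\xi_l+f_l$ is square summable in $\HH_+$. The dual of (\ref{D2}) shows that
\[
\xi_\infty=U_D(-t_0)\xi_0+\sum_{l\ge0}U_D(-t_{l+1})g_l
\]
converges in $\HH$ and has norm at most $C\varepsilon$. Equation (\ref{vol}) now yields (\ref{scat}), and the proof is complete.

\section{Concluding Remarks}\label{s5}

Above the phonon band, the exact DBs of the conservative asymmetric chain never cause additional impacts, whatever the coupling and the length. When $\omega/2$ lies outside the band, their spectral stability is completely determined for every $N$. For single-sided DBs of the infinite chain it is determined without this restriction. Under the conditions of Theorem~\ref{t3}, radiation alone carries a small perturbation away and leaves an exact DB of slightly different frequency.

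Some cases remain open. For double-sided DBs with $\omega/2$ in the band, we have only sufficient conditions, and only for $N=\infty$. If $W(\nu_+)<0$ in (ii), or $\Psi(c_+)<0$ in (iii), the monodromy operator has an additional pair of eigenvalues. When they lie on the unit circle, nonlinear stability should depend on their resonances with the band \cite{CKP}, which we have not analyzed. Forced-damped DBs and frequencies below the band are not treated here.

\appendix

\section{Absence of Additional Impacts -- Derivations}\label{A}

Put $b_j=p_1-(-1)^jp_2$, so that $b_1>0$ and $b_1\ge b_0\ge0$. Let $g=K^{-1}e_0$ and $g^{(j)}=(j^2\omega^2-K)^{-1}e_0$. The Fourier series of the DB is
\begin{equation}\label{four}
\tau u_n(t)=b_0g_n-2\sum_{j\ge1}b_jg^{(j)}_n\cos j\omega t .
\end{equation}
Write $\gamma=\gamma_1+2\gamma_2=\gamma_2(f+f^{-1})$ with $0<f<1$, and $\ell=N+1$. By reflection symmetry it suffices to take $0<n\le\ell/2$. We have
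\begin{equation}\label{gn}
g_n=\frac{f^n+f^{\ell-n}}{\gamma_2(f^{-1}-f)(1-f^\ell)},
\end{equation}
also for $n=0$; powers containing $\ell$ are dropped if $N=\infty$. Thus $0<g_n<g_0$.

\paragraph{Upper bound.}
The numbers $g_0^{(j)}\pm g_n^{(j)}$ are values of the quadratic form of $(j^2\omega^2-K)^{-1}$ on the unit vectors $(e_0\pm e_n)/\sqrt2$. Since $0<K<\omega^2$,
\[
g^{(j)}_0-|g^{(j)}_n|>\frac1{j^2\omega^2}>\frac1{((j+1)^2-1)\omega^2}>g^{(j+1)}_0+|g^{(j+1)}_n| .
\]
Pairing each odd $j$ with $j+1$ in (\ref{four}) gives
\[
\tau[u_0(\tau)-u_n(t)]\ge2b_1\sum_{j\ \rm odd}\big(g^{(j)}_0-|g^{(j)}_n|\big)-2b_0\sum_{j\ \rm even}\big(g^{(j)}_0+|g^{(j)}_n|\big)>0 .
\]

\paragraph{Lower bound for $\omega^2\ge2\gamma$.}
The diagonal entries $j^2\omega^2-\gamma$ are now at least $\gamma$. So $v_n=|g^{(j)}_n|/g^{(j)}_0-g_n/g_0$ satisfies $\gamma v_n\le\gamma_2(v_{n+1}+v_{n-1})$ for $n\ne0$. Also $v_0=0$, and $v_n\to0$ at infinity. Since $\gamma>2\gamma_2$, a positive maximum is impossible, and $v_n\le0$. By (\ref{four}), $u_n(t)\ge(g_n/g_0)u_0(0)>u_0(0)$, because $u_0(0)<0$.

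\paragraph{Lower bound for $\omega^2<2\gamma$.}
Let $\tilde g=(2\gamma-K)^{-1}e_0$. Comparison of the quadratic forms gives $g_0^{(1)}-|g^{(1)}_n|\ge\tilde g_0-|\tilde g_n|$. The entry $-\tilde g_n$ is given by (\ref{gn}) with $-f$ in place of $f$. For even or infinite $\ell$, this yields $|\tilde g_n|=g_n$. For odd $\ell$, it yields
\[
\frac{\tilde g_0-|\tilde g_n|}{g_0-g_n}=\frac{(1+f^{\ell-n})(1-f^\ell)}{(1-f^{\ell-n})(1+f^\ell)}\ge1 .
\]
In all cases $g^{(1)}_0-|g^{(1)}_n|\ge g_0-g_n$. The terms $j\ge2$ contribute positively to $u_n(t)-u_0(0)$, so
\[
\tau[u_n(t)-u_0(0)]\ge(2b_1-b_0)(g_0-g_n)>0 .
\]
This proves (\ref{adm}).

\section{Single-Sided Discrete Breather -- Derivations}\label{B}

\paragraph{Counting zeros.}
Let $\mu\ne0$ be a real measure on a compact interval, with at most $k$ sign changes. Then $\int d\mu(y)/(z-y)$ has at most $k$ zeros outside that interval, counted with multiplicity. We recall the standard argument. Otherwise some real polynomial $P$ of degree greater than $k$ has all its roots among these zeros. Partial fractions give $\int(P_1/P)\,d\mu=0$ for every polynomial $P_1$ of degree at most $k$. Choosing $P_1$ to change sign together with $\mu$ gives a contradiction.

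\paragraph{Monotonicity.}
For $0\le\theta\le\omega$, put $\theta'=\omega-\theta$. Separating the term $j=-1$ in (\ref{F}), we get $W(\theta)=G(\theta')+w(\theta)$, where
\[
w(\theta)=\omega^{-2}+\sum_{j\ge1}\big[j^2G(j\omega+\theta)+(j+1)^2G(j\omega+\theta')-2j^2G(j\omega)\big].
\]
The constant $\omega^{-2}$ comes from shifting the symmetric cutoff. The function $w$ is strictly concave, and
\begin{equation}\label{ww}
w(\theta')-w(\theta)=\sum_{j\ge1}(2j+1)[G(j\omega+\theta)-G(j\omega+\theta')]>0\qquad(\theta>\omega/2).
\end{equation}
Hence $w$ decreases strictly on $[\omega/2,\omega]$. So does $W$, on the part where $\theta'<\nu_-$. Next, the bound $|G(x)|<1/(x^2-\omega^2)$ for $x>\omega$ and the monotonicity of $x^2G(x)$ give
\begin{equation}\label{AC}
-\tfrac83<\omega^2A_*<0,\qquad1<\omega^2C_*<2\omega^2|G(\omega)|-1 .
\end{equation}
Thus $w(\omega/2)=C_*+A_*/4>0$. Also $w(0)=-G(\omega)>0$. By concavity, $w>0$ on $[0,\omega/2]$.

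\paragraph{The case $\omega<2\nu_-$, any $N$.}
The band lies in $(\omega/2,\omega)$, where $z=\cos\theta T$ is increasing. Near the band, $F-W(\theta)G(\theta)$ is analytic. Comparing residues under the average and applying Liouville's theorem, we find
\[
\Phi(z)=\frac{\omega^2}\tau\av{\frac{|\cot\nu\tau|}{\nu}\,\frac{W(\nu)}{z-c}} .
\]
This measure changes sign at most once, so $\Phi$ has at most one zero off its cut, necessarily real. By (\ref{Phi}),
\[
\Phi(-1)=-\av{\frac{\tan\nu\tau}\nu}\av{\frac{\nu\cot\nu\tau}{1+c}}<0 .
\]
Since $\Phi\sim1/z$, there is no zero below $-1$, and there is one above $1$ exactly when $\Phi(1)<0$. This completes the proof of Theorem~\ref{t2}(b).

\paragraph{The case $\omega\ge2\nu_-$, $N=\infty$.}
If $\nu_-<\theta'<\theta<\nu_+$ and $\theta+\theta'\le\nu_-+\nu_+$, then
\begin{equation}\label{rr}
\rho(\theta)^{-2}-\rho(\theta')^{-2}=(\theta^2-\theta'^2)(\nu_-^2+\nu_+^2-\theta^2-\theta'^2)>0 .
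\end{equation}
At $\omega=\nu_-+\nu_+$, pairing $\theta$ with $\theta'$ shows that $\chi_c-\chi_t=\frac4\pi\int\rho(\nu)\cot\nu\tau\,d\nu>0$, that is, $a_g>1$. So every single-sided DB has $\omega<\nu_-+\nu_+$.

On $[\omega/2,\omega]$, only $G_0$ and $G_{-1}$ can be singular or non-real. Expanding (\ref{F}) and using the identity in (\ref{ww}), we obtain
\begin{equation}\label{FF}
F=G_0G_{-1}+w(\theta)G_0+w(\theta')G_{-1}+F_r,\qquad
F_r=w(\theta)\sum_{j\ne0,-1}G_j-\Big(\sum_{j\ne0,-1}jG_j\Big)^2,
\end{equation}
where $F_r$ is real analytic. Thus $\Phi$ has continuous boundary values on its cut $[-1,\cos\nu_+T]$, except at finitely many points $z_0$, where it is $O(|z-z_0|^{-1/2})$. By Cauchy's formula it is the Cauchy transform of a measure $\mu$ whose density has the sign of $\mathrm{Im}\,F(\theta+i0)$. From (\ref{rho}),
\begin{equation}\label{ImF}
\mathrm{Im}\,F(\theta+i0)=
\begin{cases}
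\rho(\theta)w(\theta)-\rho(\theta')w(\theta'),&\omega/2<\theta<\omega-\nu_-,\\
\rho(\theta)W(\theta),&\omega-\nu_-<\theta<\nu_+ .
\end{cases}
\end{equation}
The first line is negative by (\ref{ww}), (\ref{rr}) and $w(\theta')>0$. In the second, $W$ decreases from $+\infty$.

If $W(\nu_+)\ge0$, there is at most one sign change, and hence at most one zero. If $W(\nu_+)<0$, there are at most two zeros. In that case $\Phi\to-\infty$ at the right end of the cut, so an odd number of zeros, hence exactly one, lies to its right. In both cases all zeros are real, with at most one on each side of the cut. There is a zero above $1$ exactly when $\Phi(1)<0$.

The half-line $z<-1$ corresponds to $\mathrm{Re}\,\theta=\omega/2$. As $z\uparrow-1$, Eq.~(\ref{FF}) gives
\[
F\to\rho(\omega/2)^2+w(\omega/2)A_*-A_*^2/4=\Pi ,
\]
the limit being $+\infty$ if $\omega=2\nu_-$. Since $\Delta(\infty)=1$, there is a zero below $-1$ if $\Pi<0$, and none if $\Pi>0$. If $\Pi=0$, then $\int d\mu/(y+1)$ converges and vanishes. The counting argument then applies with $-1$ as one of the roots of $P$, and again there is no zero below $-1$. This proves Theorem~\ref{t2}(c).

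\section{Boundary Values of the Characteristic Function -- Derivations}\label{C}

We verify $E'\ne0$ and (\ref{S}), writing $\omega$ for $\omega_*$. Both $\Delta$ and the product in (\ref{S}) tend to $1$ at infinity. By compactness, it suffices to check the bound locally on $|\lambda|\ge1$, $\lambda\neq1$.

\subsection{Single-Sided Breathers}

Assume (ii). By Appendix~\ref{B}, $\Phi$ has no zeros off its cut when $\omega<2\nu_-$, because the measure is then positive. When $\omega\ge2\nu_-$ it has at most one. But $W(\nu_+)>0$ and $\Pi>0$ make the number on each side of the cut even, so again there are none. In particular, $E'\ne0$.

On the open pieces of the cut, $\mathrm{Im}\,F\ne0$, by (\ref{ImF}) or, for $\omega<2\nu_-$, because $\mathrm{Im}\,F=\rho W$. The remaining points are as follows.
\begin{itemize}
\item Where $G_0$ alone diverges, $F/G_0\to W(\nu_\pm)>0$.
\item If $\omega>2\nu_-$, then $F=\Pi>0$ at $\theta=\omega/2$, and $F/G_{-1}\to i\rho(\theta)+w(\nu_-)\ne0$ at $\theta=\omega-\nu_-$.
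\item If $\omega=2\nu_-$, then $F/(G_0G_{-1})\to1$ at $\theta=\omega/2$.
\end{itemize}
This proves (\ref{S}).

Now let the DB be single-sided with $\omega\ge\frac43\nu_+$. Outside the band, $G(x)\ge1/(\nu_+^2-x^2)$. Inserting this in (\ref{F}) and using (\ref{pf}) at $\theta=0$ gives
\[
\omega^2W(\nu_+)\ge\sum_j\frac{2\nu_+}{2\nu_++j\omega}-\tau I_2(1)
=\tau\big[2\nu_+\cot\nu_+T-\av{\nu\cot\nu\tau}\big].
\]
Here $\pi<\nu_+T\le3\pi/2$, so the first term is nonnegative. Also $(\nu^2-\omega^2/4)\cot\nu\tau\le0$, so $\av{\nu\cot\nu\tau}\le-\omega^2\chi/4<0$. Hence $W(\nu_+)>0$. Finally, $\rho\ge2/\nu_+^2$ and $\omega^2|G(\omega)|\le16/7$. With (\ref{AC}),
\[
\omega^4\Pi\ge4\left(\tfrac43\right)^4-\tfrac83\cdot\tfrac{25}7>0 .
\]

\subsection{Double-Sided Breathers}

For $0<\theta\le\omega$, Eqs.~(\ref{pf}), (\ref{ser}) and (\ref{V}) give
\begin{equation}\label{XV}
\frac\tau2I_0=G(\theta)+A(\theta),\qquad
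X(\cos\theta\tau)=V(\theta)-\frac2{\tau\bar h}\,\frac{B(\theta)^2}{G(\theta)+A(\theta)},
\end{equation}
where
\[
A=\sum_{j\ne0}G(\theta+2j\omega)<0,\qquad B=\sum_{j\ge1}2j\omega\,[G(2j\omega+\theta)-G(2j\omega-\theta)]>0 .
\]
The functions $A$, $B$ and $V$ are analytic near $[0,\omega]$. Moreover $V$ is even and concave on $[-\omega,\omega]$, and hence decreasing on $[0,\omega]$. It follows from (\ref{XV}) that:
\begin{itemize}
\item $X$ has continuous boundary values, and $X=V$ at $\theta=\nu_\pm$;
\item for $\nu_-<\theta<\nu_+$, $X$ is non-real and $\mathrm{Re}\,X\ge V$;
\item for $\theta<\nu_-$, $X\le V$, because $I_0>0$ there.
\end{itemize}
The boundary values of $I_0$ do not vanish, and $G(\theta)$ dominates it at the band edges. By (\ref{X}), it therefore remains to show that $\Psi$ has no zeros, boundary values included.

Suppose first that $\omega/2$ is outside the band, and regard (\ref{rep}) as a function of $z^2$. It is non-real off the real axis and in the interior of the cut. On one side of the cut it exceeds $\Psi(\infty)$. On the other it varies monotonically between $\Psi(\infty)$ and $\Psi(c_+)$. The last value is positive by (\ref{pos}) in case (i), and by assumption in case (iii). So there are no zeros.

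Now let $\omega/2$ lie in the band. The cut is $0\le z^2\le y_e^2$, where $y_e=\max(-c_+,c_-)$. In case (iii) we have $0<X(-c_+)\le V(\omega-\nu_+)$, so $\Psi(c_+)>0$ implies the two inequalities for $V$ stated in (iv). In either case, $V(\theta)V(\omega-\theta)$ is then positive, log-concave and symmetric on $[\omega-\nu_+,\nu_+]$. It thus exceeds $q^2-1$ on this whole interval. We claim that $\Psi(y+i0)\notin(-\infty,0]$ for $0\le y\le y_e$.

For $y\le\min(-c_+,c_-)$, the factors $X(y+i0)$ and $X(-y-i0)$ have positive real parts, and the product of their moduli exceeds $q^2-1$. If their product is real, it is therefore greater than $q^2-1$. This proves the claim on that range.

For $\min(-c_+,c_-)<y<y_e$, one factor is non-real and the other is positive, so $\Psi$ is non-real. In case (iii) the positive factor is $X(y)\ge q+y$. In case (iv) it is $X(-y)$. To see this, note that $X(z)$ is an affine function plus $\int(1-y'^2)\,d\sigma(y')/(z-y')$. It is thus concave on $[-1,c_+]$, with end values $q-1\ge0$ and $V(\nu_+)>0$.

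It remains to consider $y=y_e$. In case (iii), $\Psi(y_e)>0$ by assumption. If $\omega=\nu_-+\nu_+$, this point belongs to the first range. Otherwise $\mathrm{Im}\,\Psi(y+i0)<0$ on the second range. Suppose that $\Psi(y_e)\le0$. For small $\delta>0$, the argument of $\Psi-\delta$ then changes by $-\pi$ along the upper side of the cut, traversed from left to right. The lower side contributes equally. The argument principle would give $-1$ zeros outside the cut, which is absurd. The claim follows.

Thus the boundary values of $\Psi$ do not vanish and have winding number zero. Hence $\Psi$ has no zeros, as required.

\paragraph{The reference parameters.}
Take $\gamma_1=0.2$, $\gamma_2=0.1$, $\omega=1.5$ and $a=0.4$, so that $\nu_-+\nu_+<\omega<2\nu_+$. The bound $G(x)\ge1/(\nu_+^2-x^2)$ gives
\[
V(\nu_+)\ge q+\frac{2\nu_+\cot\nu_+\tau-\av{\nu\cot\nu\tau}}{\bar h}.
\]
Here $\tau\bar h\ge1$ and $2\nu_+\tau\cot\nu_+\tau>-0.17$. Since $x\cot x$ is concave in $x^2$ and $\av{\nu^2}=0.4$, Jensen's inequality gives $\av{\nu\tau\cot\nu\tau}<0.34$. Half of the modes have $\nu^2\le0.4$, and monotonicity of the integrands then gives $\chi_c>0.776\,\tau$ and $\chi_t<0.62\,\tau$. Hence $r<0.32$, and $q-\sqrt{q^2-1}=(1-r)/(1+r)>0.51$. Therefore $V(\omega-\nu_+)\ge V(\nu_+)>\sqrt{q^2-1}$, and (iv) holds.

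\section{Linear Estimates -- Derivations}\label{Dd}

\paragraph{Proof of (\ref{D1}).}
On each half-chain, the entries of $U_D(t)$ are linear combinations of
\[
\int_0^\pi\sin nk\,\sin n'k\;\nu(k)^p\,e^{\pm i\nu(k)t}\,dk,\qquad p\in\{-1,0,1\},\quad n,n'\ge1 .
\]
Since $\nu'=\gamma_2\sin k/\nu$, one integration by parts gains a factor $t^{-1}$ and leaves no boundary terms. The new amplitude has $C^1$ norm at most $Cn(n+n')^2$. The only stationary points, $0$ and $\pi$, are nondegenerate, so van der Corput's lemma gains a further $|t|^{-1/2}$. The entries are thus bounded by $Cn^3n'^3(1+|t|)^{-3/2}$. The weighted Hilbert--Schmidt norm gives (\ref{D1}).

\paragraph{Proof of (\ref{D2}).}
The components of $U_D(t)\xi$ at site $n$ are sums of integrals $\int_0^\pi\sin nk\,\psi(k)e^{\pm i\nu(k)t}dk$, with $\|\psi\|_{L^2}\le C\|\xi\|$. By Plancherel's theorem in the variable $\nu$, the squared $L^2(dt)$ norm of such an integral is
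\[
2\pi\int_0^\pi\frac{\sin^2nk}{\nu'(k)}|\psi|^2dk\le C|n|\,\|\xi\|^2 .
\]
Hence $\int\|U_D(t)\xi\|_-^2dt\le C\|\xi\|^2$. For $|t-t_k|\le T/4$ we have $\|U_D(t_k)\xi\|_-\le C\|U_D(t)\xi\|_-$, and (\ref{D2}) follows.

\paragraph{Proof of (\ref{R}).}
By (\ref{S}), $M$ has no spectrum in $|\lambda|>1$. So it suffices to take $|\mathrm{Re}\,\theta|\le\omega_*/2$ and $0<\mathrm{Im}\,\theta\le1$. Put $x_j=\theta+j\omega_*$. Subtracting the three nearest poles of $\zeta\mapsto(\lambda-e^{T\zeta})^{-1}$ shows that
\[
R:=(\lambda-U(T))^{-1}=-\frac1{T\lambda}\sum_{|j|\le1}(\mathsf A+ix_j)^{-1}+O(1)
\]
in the operator norm of $\HH$. Furthermore,
\[
(\mathsf A+ix)^{-1}=\begin{pmatrix}ix&-1\\x^2&ix\end{pmatrix}(K-x^2)^{-1}+\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
and the first $2\times2$ matrix has rank one. The kernel of $(K-x^2)^{-1}$ is $G(x)f^{|n-n'|}$, where $|f|<1$ and $G(x)=f/[\gamma_2(1-f^2)]$. It differs from the rank-one kernel $G(x)f^{|n|+|n'|}$ by at most $\min(|n|,|n'|)/\gamma_2$. Consequently,
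\[
R=R_b+\sum_{|j|\le1}G(x_j)R_j,
\]
where $R_b$ and $R_j$ are uniformly bounded from $\HH_+$ to $\HH_-$, and each $R_j$ has rank one.

The operator $Y=M-U(T)$ has rank at most four and maps $\HH_-$ to $\HH_+$. For unit vectors $\varphi,\psi\in\HH_+$,
\[
\det\big[1-R\,(Y+\varphi\psi^{\mathsf T})\big]=\Delta(\lambda)\big[1-\psi^{\mathsf T}(\lambda-M)^{-1}\varphi\big].
\]
The left side is a determinant of order at most five. Each $G(x_j)$ enters it through a bounded matrix of rank one. It is therefore affine in each $G(x_j)$, with bounded coefficients, and its modulus is at most $C\prod_{|j|\le1}(1+|G(x_j)|)$. Dividing by $\Delta$ and using (\ref{S}) proves (\ref{R}).

\end{document}
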